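\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\Cp}{C_{N^{L\ln L}}}
\newcommand{\Cd}{C^*_{N^{L\ln L}}}
\DeclareMathOperator{\dist}{dist}

\title{\bf On V\'eron's theorems for $-\Delta u+e^u-1=0$ with
singular boundary data: a linear proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract} Let $\Om\subset\mathbb R^N$ be bounded and
smooth. V\'eron proved that compact boundary sets of zero $L\ln L$-capacity
are removable for $-\Delta u+e^u-1=0$ and are not charged by positive good
measures. We deduce both statements from one application of Green's formula
to a subharmonic function of logarithmic growth.}

\smallskip\noindent
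{\footnotesize{\it 2020 Mathematics Subject Classification}. 35J61, 31B05,
31B25, 46E30.\\
{\it Key words}. Exponential absorption, Orlicz capacities, good measures,
removable sets.}

\section{Introduction}

Let $\Om\subset\mathbb R^N$ be a smooth bounded domain, with outer unit
normal $\nu$, and put $\rho(x)=\dist(x,\bd)$. This note concerns the boundary
behaviour of solutions of
\begin{equation}\label{eq}
-\Delta u+e^u-1=0\qquad\text{in }\Om .
\end{equation}
A Radon measure $\mu\in\mathfrak M(\bd)$ is called {\bf good} if there is a
{\bf weak solution} with boundary value $\mu$, that is, a function
$u\in L^1(\Om)$ such that $e^u\in L^1_\rho:=L^1(\Om;\rho\,dx)$ and
\begin{equation}\label{weak}
\int_\Om\big(-u\Delta\zeta+(e^u-1)\zeta\big)\,dx
=-\int_{\bd}\frac{\partial\zeta}{\partial\nu}\,d\mu
\end{equation}
for all $\zeta\in W^{2,\infty}(\Om)$ vanishing on $\bd$.

The model for such problems is the equation $-\Delta u+u^q=0$, studied by
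Gmira and V\'eron \cite{GmV}, Le Gall \cite{LG}, Dynkin and Kuznetsov
\cite{DK}, and Marcus and V\'eron \cite{MV1}. For $1<q<\frac{N+1}{N-1}$ all
positive measures are good. For larger $q$, good measures and removable sets
are described by a Bessel capacity. Equation \eqref{eq} was treated by
V\'eron \cite{V}, after work with Grillot \cite{GrV} in the plane. We write
$\PP$ and $\GG$ for the Poisson and Green operators of $\Om$. V\'eron first
gives a sufficient condition for existence.

\medskip\noindent{\bf Theorem A}. {\it Let $\mu\in\mathfrak M(\bd)$, and let
$\mu_S$ be its singular part with respect to surface measure. If
$\exp(\PP[\mu_S])\in L^1_\rho$, then $\mu$ is good.}

\medskip
The main result of \cite{V} consists of the next two statements. They involve
an Orlicz capacity $\Cp$, whose definition is recalled in Section 3.1.

\medskip\noindent{\bf Theorem B}. {\it If $\mu\ge0$ is good, then $\mu(E)=0$
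for every Borel set $E\subset\bd$ with $\Cp(E)=0$.}

\medskip\noindent{\bf Theorem C}. {\it Every compact set $K\subset\bd$ with
$\Cp(K)=0$ is {\bf removable}: the only nonnegative solution
$u\in C^2(\Om)\cap C(\overline\Om\setminus K)$ of \eqref{eq} vanishing on
$\bd\setminus K$ is $u=0$.}

\medskip\noindent
(The introduction of \cite{V} has the misprint ``on $K$'' for ``on
$\bd\setminus K$''; see Definition 3.5 there and the proof which follows it.)

In \cite{V}, Theorem C is proved by the method used for powers. The term
$u\Delta\zeta$ is absorbed into $e^u\zeta$, which leaves a nonlinear
expression in the quotient $\Delta\zeta/\zeta$. To compare it with the
capacity one needs a lower bound for $\zeta$, a chain of logarithmic
estimates and an almost everywhere convergent subsequence. The use of $\zeta$
as a test function is itself justified by refined bounds for $u$ and an
approximation. Theorem B has a separate proof.

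Our observation is that {\it no absorption is needed}. By the interior
Keller--Osserman bound, every solution grows at most like $\ln(1/\rho)$, and
this function already lies in the Orlicz space dual to the one defining the
capacity. The nonlinear term can therefore be discarded because of its sign.
What remains is a linear Phragm\'en--Lindel\"of principle, Lemma \ref{PL}.
Theorem C is this lemma applied to $u$, and Theorem B is the same lemma
applied to $(u-\PP[\mu|_{\bd\setminus K}])_+$. None of the steps listed above
survives. The complete proof is in Sections 3.1 and 3.2, and does not depend
on Theorem A. For the latter we give in Section 2 a direct proof, valid for
signed measures, which requires no prior existence or comparison theorem for
nonlinear problems with measure data.

The test functions are those of \cite{V}, as they are part of the definition
of the capacity. Phragm\'en--Lindel\"of principles with an exceptional
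boundary set were studied by Dahlberg \cite{Da} and, in the disk, by Berman
and Cohn \cite{BC}. The auxiliary function used for Theorem B is a known
device; see \cite[Proposition 1.5]{AM}.

The last subsection is a complement, not needed for Theorems A--C. In
\cite{V} a converse is appended to the proof of Theorem C, by identifying
$\Cp$ with a dual capacity $\Cd$. We neither use nor assert that
identification. We prove the equivalence for $\Cd$ itself, together with a
geometric form of it.

\medskip\noindent{\bf Theorem C$'$}. {\it Let $N\ge2$ and
$h(r)=r^{N-1}\ln(2+1/r)$. For a compact set $K\subset\bd$ the following are
equivalent: {\rm(i)} $K$ is removable; {\rm(ii)} $\mu(K)=0$ for every good
$\mu\ge0$; {\rm(iii)} $\Cd(K)=0$; {\rm(iv)} the Hausdorff measure
$\mathcal H^h(K)$ is zero.}

\medskip
For general nonlinearities, Ancona and Marcus \cite[Theorems 1.7 and 1.9]{AM}
relate a dual capacity to property (ii) and to removability among solutions
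having a harmonic majorant. No such restriction is made in (i).

\section{Good measures}

The letter $c$ denotes positive constants depending only on $\Om$. We use
three textbook facts of linear theory (see \cite{AG}, \cite{GT} and
\cite[Chapter 1]{MV2}).

\smallskip\noindent
(P1) The Poisson kernel is comparable to $\rho(x)|x-y|^{-N}$. In particular
$\PP[\mu]$ tends to $0$ at boundary points outside the support of $\mu$. If
$\eta\in C^2(\bd)$, then $\PP[\eta]\in C^1(\overline\Om)$.

\smallskip\noindent
(P2) (Riesz) If $s\in C^2(\Om)$ is nonnegative and superharmonic, then
$\Delta s\in L^1_\rho$, and $s-\GG[-\Delta s]$ is nonnegative and harmonic.
If $0\le f\in L^1_\rho$, every subharmonic minorant of $\GG[f]$ is
nonpositive.

\smallskip\noindent
(P3) For $u\in L^1(\Om)$ with $e^u\in L^1_\rho$, condition \eqref{weak} is
equivalent to
\begin{equation}\label{rep}
u+\GG[e^u]=\PP[\mu]+\GG[1].
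\end{equation}

By \eqref{rep}, a weak solution is locally bounded above. Hence $\Delta u$ is
locally bounded, and $u$ is smooth in $\Om$ by interior regularity.

\begin{proof}[Proof of Theorem A]
We combine the truncation of \cite{V} with the idea, familiar from reduced
measures \cite{BMP}, of taking the largest solution below a supersolution.
Write $\mu=\mu_S+f\,dS$ and set
\[
H=\PP[\mu]+\GG[1],\qquad H_k=H-\PP[(f-k)_+],\qquad w_k=H_k-\GG[e^{H_k}].
\]
Here $e^{H_k}\in L^1_\rho$, because $H_k\le\PP[\mu_S]+k+c$. We have
$w_k\le H_k\le H$, and
\[
-\Delta H+e^H-1=e^H\ge0,\qquad
-\Delta w_k+e^{w_k}-1=e^{w_k}-e^{H_k}\le0 .
\]
Exhaust $\Om$ by smooth domains $\Om_n\Subset\Om_{n+1}$, and let $u_n$ be the
classical solution of the equation in $\Om_n$ with $u_n=H$ on
$\partial\Om_n$. The maximum principle gives $w_k\le u_{n+1}\le u_n\le H$ in
$\Om_n$. So $u_n$ decreases to a solution $u$ of \eqref{eq} with
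$w_k\le u\le H$ for all $k$.

Since $-\Delta(H-u)=e^u$, (P2) shows that $e^u\in L^1_\rho$ and
$H-u=\GG[e^u]+z$, with $z\ge0$ harmonic. Now
\[
z\le H-w_k=\PP[(f-k)_+]+\GG[e^{H_k}],
\]
whence $z\le\PP[(f-k)_+]$ by (P2). Letting $k\to\infty$ gives $z=0$, which is
\eqref{rep}.
\end{proof}

Note that if $\mu\ge0$, then $H\ge0$, so this solution is nonnegative.

\section{The capacitary framework}

\subsection{The Orlicz capacity}

The functions $\Phi(t)=e^{|t|}-1-|t|$ and
$\Phi^*(t)=(1+|t|)\ln(1+|t|)-|t|$ satisfy Young's inequality
$st\le\Phi(s)+\Phi^*(t)$. For $\Psi=\Phi$ or $\Phi^*$, let
\[
\|f\|_\Psi=\inf\Big\{k>0:\int_\Om\Psi(f/k)\,\rho\,dx\le1\Big\}.
\]
Let $\phi>0$ be the first Dirichlet eigenfunction of $\Om$, with
$-\Delta\phi=\lambda\phi$ and $\max\phi=1$, and put
$\zeta_\eta=\phi\,\PP[\eta]$. A {\it cut-off} for a compact set $K\subset\bd$
is a function $\eta\in C^2(\bd)$ with $0\le\eta\le1$ and $\eta=1$ near $K$.
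The capacity of \cite{V} is
\begin{equation}\label{cap}
\Cp(K)=\inf\big\{\|\rho^{-1}\Delta\zeta_\eta\|_{\Phi^*}:
\eta\text{ is a cut-off for }K\big\}.
\end{equation}
Of its extension to Borel sets we use only monotonicity.

Set $\ell(t)=\ln(2+1/t)$, so that $\rho\,\Phi(\ell(\rho))\le2\rho+1$. If
$k>\|\rho^{-1}\Delta\zeta_\eta\|_{\Phi^*}$, Young's inequality gives
\[
\int_\Om\ell(\rho)\,\frac{|\Delta\zeta_\eta|}{k\rho}\,\rho\,dx
\le\int_\Om(2\rho+1)\,dx+1 .
\]
Therefore
\begin{equation}\label{young}
\int_\Om\ell(\rho)\,|\Delta\zeta_\eta|\,dx
\le c\,\|\rho^{-1}\Delta\zeta_\eta\|_{\Phi^*}.
\end{equation}
Nothing else about Orlicz spaces enters the proofs of Theorems B and C.

\subsection{Removable sets and good measures}

The first lemma is the bound of Keller \cite{Ke} and Osserman \cite{Os}. We
include its usual proof.

\begin{lemma}\label{KO}
Every solution $u\in C^2(\Om)$ of \eqref{eq} satisfies $u\le c\,\ell(\rho)$.
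\end{lemma}

\begin{proof}
Let $a\in\Om$ and $R<\rho(a)$. In $B(a,R)$ put $s=R^2-|x-a|^2$ and
$w=\ln\big((R^4+8NR^2)/s^2\big)$. Then
\[
\Delta w=\frac{4Ns+8|x-a|^2}{s^2}\le\frac{8NR^2}{s^2}\le e^w-1 .
\]
As $w$ blows up on $\partial B(a,R)$, the function $u-w$ has an interior
maximum, and there $e^u-e^w\le\Delta(u-w)\le0$. Hence $u(a)\le w(a)$. Letting
$R\to\rho(a)$ we get $u\le\ln(1+8N\rho^{-2})\le c\,\ell(\rho)$.
\end{proof}

\begin{lemma}\label{PL}
Let $K\subset\bd$ be compact with $\Cp(K)=0$. Let $v$ be continuous and
subharmonic in $\Om$, with $0\le v\le M\ell(\rho)$ for some constant $M$. If
$v$ tends to $0$ at every point of $\bd\setminus K$, then $v=0$.
\end{lemma}

\begin{proof}
Fix a cut-off $\eta$ for $K$ and put $\theta=1-\PP[\eta]$. Then
$0\le\theta\le1$, $\theta\in C^1(\overline\Om)$, and $\theta=0$ on a
neighbourhood of $K$ in $\bd$. Near $K$ we thus have $\theta=O(\rho)$ and
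$v\theta=O(\rho\,\ell(\rho))$. So $v\theta$ tends to $0$ at {\it every} point
of $\bd$, and uniformly by compactness.

For small $t>0$ the set $\{\phi>t\}$ has smooth boundary, by Hopf's lemma.
The function $\psi=(\phi-t)\theta$ is nonnegative in this set, and on its
boundary $\psi=0$ and $\partial_\nu\psi=-\theta|\nabla\phi|$. Since $\theta$
is harmonic,
\[
-\Delta\psi=-\Delta(\phi\theta)=\lambda\phi+\Delta\zeta_\eta .
\]
Green's formula and $\psi\Delta v\ge0$ give
\[
\int_{\{\phi>t\}}v\,(\lambda\phi+\Delta\zeta_\eta)\,dx
\le\int_{\{\phi=t\}}v\theta\,|\nabla\phi|\,dS .
\]
(If $v$ is not smooth, apply this to its mollifications, which are
subharmonic and converge uniformly on $\{\phi\ge t\}$.) The right-hand side
tends to $0$ with $t$, because $v\theta\to0$ uniformly and
$\int_{\{\phi=t\}}|\nabla\phi|\,dS=\lambda\int_{\{\phi>t\}}\phi\,dx\le c$.
Hence, by \eqref{young},
\[
\lambda\int_\Om v\phi\,dx\le\int_\Om v\,|\Delta\zeta_\eta|\,dx
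\le cM\,\|\rho^{-1}\Delta\zeta_\eta\|_{\Phi^*}.
\]
The infimum of the last term over $\eta$ is zero, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By inner regularity we may assume that $E=K$ is compact. Let $u$ be a weak
solution with boundary value $\mu$, and put
\[
v=\big(u-\PP[\mu|_{\bd\setminus K}]\big)_+ .
\]
Where $v>0$ we have $u>0$ and $\Delta v=e^u-1>0$, so $v$ is subharmonic. By
Lemma \ref{KO}, $v\le c\,\ell(\rho)$. By \eqref{rep},
$v\le\PP[\mu|_K]+\GG[1]$, which tends to $0$ on $\bd\setminus K$. Lemma
\ref{PL} gives $v=0$, and then \eqref{rep} yields $\PP[\mu|_K]\le\GG[e^u]$.
By (P2), $\mu(K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The function $u$ is subharmonic, since $\Delta u=e^u-1\ge0$, and
$u\le c\,\ell(\rho)$ by Lemma \ref{KO}. Apply Lemma \ref{PL} to $v=u$.
\end{proof}

\noindent{\it Remark.} If only Theorem B is wanted, the argument of \cite{V}
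can also be reduced to one inequality. First, $u_-$ is a subharmonic minorant
of $\GG[e^u]$, so $0\le u\le c\,\ell(\rho)$. Take $\zeta=\zeta_\eta$ in
\eqref{weak}; this is allowed because $\rho\,D^2\PP[\eta]$ is bounded, by
(P1) and the interior gradient estimate. Since $0\le\zeta_\eta\le\phi$ and
$\lambda\int\phi\zeta_\eta=-\int\phi\Delta\zeta_\eta$, Hopf's lemma gives,
for all $k>0$,
\[
c^{-1}\mu(K)\le\int_\Om(e^u-k\lambda\phi)_+\,\phi\,dx
+\int_\Om(u+k\phi)\,|\Delta\zeta_\eta|\,dx .
\]
By \eqref{young} the last integral has infimum $0$ over $\eta$. Now let
$k\to\infty$.

\subsection{A characterization of removable sets}

The dual capacity considered in \cite{V} is
\[
\Cd(K)=\sup\big\{\mu(K):\mu\ge0,\ \mu(\bd\setminus K)=0,\
\|\PP[\mu]\|_\Phi\le1\big\}.
\]
We use Frostman's lemma \cite[Theorem 5.1.12]{AH}: if $h$ is increasing and
continuous with $h(0)=0$, every compact set $K$ with $\mathcal H^h(K)>0$
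carries a nonzero measure $\mu\ge0$ such that $\mu(B(x,r))\le h(r)$ for all
balls.

\begin{proof}[Proof of Theorem C$\,'$]
{\it Step 1. Each of {\rm(i)} and {\rm(ii)} implies {\rm(iii)}.} If
$\Cd(K)>0$, then $K$ carries a nonzero $\mu\ge0$ with
$\exp(\PP[\mu])\in L^1_\rho$. By Theorem A it is good, so (ii) fails. The
solution $u$ constructed in Section 2 is nonnegative. By \eqref{rep},
$u\le\PP[\mu]$ and $u\not\equiv0$, so (i) fails too.

\smallskip
{\it Step 2. {\rm(iii)} implies {\rm(iv)}.} Suppose $\mathcal H^h(K)>0$ and
let $\mu$ be given by Frostman's lemma. By (P1), with $\rho=\rho(x)$,
\[
\PP[\mu](x)\le c\rho\int_\rho^\infty\frac{\mu(B(x,r))}{r^{N+1}}\,dr
\le c\rho\,\ell(\rho)\int_\rho^\infty\frac{dr}{r^2}=c\,\ell(\rho).
\]
Thus $\|\PP[\mu]\|_\Phi<\infty$ and $\Cd(K)>0$.

\smallskip
{\it Step 3. {\rm(iv)} implies {\rm(i)} and {\rm(ii)}.} In view of the proofs
of Theorems B and C, it suffices to prove Lemma \ref{PL} with (iv) in place
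of $\Cp(K)=0$. Given a small $\varepsilon>0$, cover $K$ by finitely many open
balls $B(a_i,r_i)$ with $a_i\in K$ and $\sum h(r_i)<\varepsilon$. Their union
meets $\bd$ in a set $U$ of area at most $c\varepsilon$. Put
$d=\dist(\cdot,\bd\setminus U)$, and let $f=\ell(d)$ on $U$ and $f=0$ on
$\bd\setminus U$. Since $d(y)\ge r_i-|y-a_i|$, polar coordinates give
\begin{equation}\label{mass}
\int_{\bd}f\,dS\le c\sum_i r_i^{N-2}\int_0^{r_i}\ell(s)\,ds
\le c\sum_ih(r_i)\le c\varepsilon .
\end{equation}

Let $D=\{x\in\Om:d(x)<3\rho(x)\}$ and $S_x=\bd\cap B(x,2\rho(x))$. By (P1),
$\PP[\mathbf 1_{S_x}](x)\ge1/c$. If $x\in\Om\cap\partial D$, then
$d(x)=3\rho(x)$. On $S_x$ we then have $0<d\le5\rho(x)$, so
$f\ge\ell(5\rho(x))\ge\ell(\rho(x))/5$. Hence $v\le cM\,\PP[f]$ on
$\Om\cap\partial D$. The rest of $\partial D$ lies in $\bd\setminus U$, where
$v$ tends to $0$. By the maximum principle, $v\le cM\,\PP[f]$ in $D$.

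Finally fix $x\in\Om$. For small $\varepsilon$ the set $S_x$ is not contained
in $U$, so $x\in D$. By (P1) and \eqref{mass},
$v(x)\le cM\rho(x)^{1-N}\varepsilon$. Therefore $v(x)=0$.
\end{proof}

\end{document}
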